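\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title[Closed leaves]{Closed leaves on rationally contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Florit, Goertsches, Lytchak and
T\"oben on closed leaves of Riemannian foliations on complete rationally
contractible manifolds. It rests on a formula for the top degree of the basic
cohomology, valid on every complete simply connected manifold.
\end{abstract}

\maketitle

\section{Introduction}

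In \cite{FGLT}, L.~Florit, O.~Goertsches, A.~Lytchak and D.~T\"oben found a
counterpart for open manifolds of the results of E.~Ghys \cite{Ghys} on
Riemannian foliations of rational homology spheres. The approximation
techniques of \cite{Ghys} require compactness, and they replaced them by
homotopy theory. As in their paper, a connected space with only torsion homotopy
groups will be called \emph{rationally contractible}. The purpose of this note
is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{FGLT}}]\label{main}
Suppose that the complete Riemannian manifold $M$ is simply connected and
rationally contractible. Then every Riemannian foliation $\F$ on $M$ has a
closed leaf, and each closed leaf is rationally contractible. If the
fundamental group of some closed leaf is finitely generated, then every leaf is
closed and the leaf space $M/\F$ is rationally contractible.
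\end{thm}

The original proof, the only one we know of, studies a leaf closure $N$ of the
lift of $\F$ to the transverse frame bundle. It compares $N$ with a loop space,
and extends Hopf's theorem on $H$-spaces beyond finite type to find the
cohomology ring of $N$. Borel's transgression theorem then shows that a certain
equivariant cohomology ring is polynomial. A rational version of Quillen's
theorem on Krull dimension, which needs a finiteness lemma for isotropy groups,
finally produces the closed leaf.

We use none of these tools, and we do not determine any cohomology ring. We
only keep track of the highest degree in which cohomology occurs. For a
connected manifold $Y$, let $\tp(Y)$ be the largest $j$ with
$H^j(Y,\R)\neq0$. Define $\tp(\F)$ in the same way from the basic cohomology of
$\F$. Let $\tilde N$ be the universal cover of $N$, and put $l=\dim N-\dim\F$.

\begin{thm}\label{formula}
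For any Riemannian foliation $\F$ on a complete simply connected manifold $M$,
the group $\pi_1(N)$ is abelian of finite rank $r\geq l$, and
\[
\tp(M)=\tp(\F)+\tp(\tilde N)+(r-l).
\]
\end{thm}

If $M$ is rationally contractible, the three non-negative summands must vanish,
and this accounts for all of Theorem~\ref{main}. Without a closed leaf, one of
Molino's transverse Killing fields would have no zero, and a Gysin sequence
would give $\tp(\F)\geq1$. The equations $\tp(\tilde N)=0$ and $r=l$ make the
homotopy groups of a closed leaf torsion. When all leaves are closed,
$\tp(\F)=0$ says that $M/\F$ has the real cohomology of a point.

The same count extends the assertion on cobounded foliations in
\cite[Corollary 1.3]{FGLT}:

\begin{cor}\label{cobounded}
If, in Theorem~\ref{formula}, the space of leaf closures of $\F$ is compact,
then the codimension of $\F$ is at most $\tp(M)$.
\end{cor}

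The ingredients are classical. That top degrees add in a fibration is the
argument by which Borel and Serre \cite{BS} excluded fibrations of Euclidean
space with compact fibers. Basic cohomology was studied through the two
fibrations of Molino's theory by El Kacimi-Alaoui, Sergiescu and Hector
\cite{ESH}. Goertsches and T\"oben \cite[Section 5]{GT} detect closed leaves by
localization in equivariant basic cohomology, under a finiteness assumption;
our Gysin argument is an elementary substitute that needs no such assumption.
The idea of comparing $r$ with $l$, and the passage from $N$ to a closed leaf,
are taken from \cite{FGLT}. We prove these steps anew, and use no result of
that paper.

Section~\ref{sec:closures} states Molino's theorem and draws some direct
consequences. In Section~\ref{sec:formula} we derive Theorem~\ref{formula} from
three auxiliary statements, whose short proofs are given in the two appendices.
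Theorem~\ref{main} and Corollary~\ref{cobounded} are deduced in
Section~\ref{sec:contractible}.

\section{Leaf closures and their periods}\label{sec:closures}

\subsection{Molino's theorem}
A \emph{transverse field} of a foliation is a holonomy invariant section of its
normal bundle. A form $\alpha$ is \emph{basic} if $\alpha$ and $d\alpha$ are
annihilated by contraction with all vectors tangent to the leaves. The basic
forms of $\F$ constitute a complex $\Omega^*(\F)$, with cohomology $H^*(\F)$.
A transverse field $X$ acts on basic forms by the contraction $\iota_X$ and the
Lie derivative $\mathcal L_X=d\iota_X+\iota_Xd$.

From now on, $\F$ is a Riemannian foliation of codimension $k$ on a simply
connected manifold $M$ with a complete bundle-like metric. Let $G=SO(k)$ and
let $\pi:\hat M\to M$ be the principal $G$-bundle of oriented orthonormal frames
of the normal bundle $\nu\F$. Holonomy transport of frames defines a
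$G$-invariant foliation $\hF$ of $\hat M$, whose leaves cover those of $\F$. We
quote the following from \cite[Chapters 4 and 5]{Molino}; see
\cite[Section 4]{GT} for an account on complete manifolds.

\begin{thm}[Molino]\label{molino}
In this situation:
\begin{enumerate}
\item The normal bundle $\nu\hF$ has a global frame of transverse fields.
\item The leaf closures of $\hF$ are the fibers of a smooth $G$-equivariant
fiber bundle $\rho:\hat M\to W$ over a $G$-manifold $W$.
\item There is a vector space $\fa$ of transverse fields of $\hF$, each
commuting with all global transverse fields, such that the evaluation
$\fa\to T_pN/T_p\hF$ is an isomorphism for every fiber $N$ of $\rho$ and every
$p\in N$.
\end{enumerate}
\end{thm}

Here $\fa$ is the space of sections of Molino's commuting sheaf, which is
constant because $M$ is simply connected. Its dimension is $l$. Any $X\in\fa$
commutes with the fundamental fields of $G$. Thus it is $G$-invariant and
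projects to a transverse field $X_M$ of $\F$. For $x\in M$ we put
\[
\fa_x=\{X\in\fa : X_M(x)=0\}.
\]

\begin{lem}\label{invariant}
For $X\in\fa$ we have $\mathcal L_X=0$ on $\Omega^*(\hF)$ and
$\mathcal L_{X_M}=0$ on $\Omega^*(\F)$. Moreover,
\[
\rho^*\Omega^*(W)=\{\alpha\in\Omega^*(\hF):\iota_X\alpha=0
\text{ for all }X\in\fa\}.
\]
\end{lem}

\begin{proof}
The coefficients of a basic form in the frame of Theorem~\ref{molino}(1) are
constant on leaves, hence on the fibers of $\rho$. The field $X$ is tangent to
these fibers and commutes with the frame, so $\mathcal L_X=0$. The claim for
$X_M$ follows by applying the injective map $\pi^*$. Finally, if $\alpha$ is
basic and annihilated by all $\iota_X$, then so is $d\alpha$. By
Theorem~\ref{molino}(3), $\alpha$ is then basic for the foliation by the
connected fibers of $\rho$, so it comes from $W$. The other inclusion is clear.
\end{proof}

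\subsection{The period group}
Declaring the frame of Theorem~\ref{molino}(1) orthonormal gives a holonomy
invariant metric on $\nu\hF$. Orthogonal projection onto the values of $\fa$
then defines a basic $\fa$-valued $1$-form $\theta$ on $\hat M$ with
$\theta(X)=X$ for all $X\in\fa$. Since
$\iota_Xd\theta=\mathcal L_X\theta=0$, the form $d\theta$ comes from $W$. Thus
$\theta$ is closed on each fiber $N$, and integration over loops gives a
homomorphism $\pi_1(N)\to\fa$. Call its image $\Gamma$.

\begin{lem}\label{periods}
The group $\Gamma$ is countable, independent of the fiber, and dense in $\fa$.
\end{lem}

\begin{proof}
The fundamental group of a manifold is countable. A loop in one fiber can be
moved to any other fiber along a cylinder which projects to a path in $W$. The
form $d\theta$ vanishes on this cylinder, so the period does not change, by
Stokes' theorem.

If $\Gamma$ were not dense, some linear form $\lambda\neq0$ on $\fa$ would take
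integer values on $\Gamma$. Then $\lambda\circ\theta$ would integrate to a
submersion $N\to\R/\Z$ that is constant on the leaves of $\hF$. This is
impossible, as $N$ contains a dense leaf.
\end{proof}

\subsection{Closed leaves}
Fix $p\in\hat M$. Let $N$ be the fiber of $\rho$ through $p$, let $K\subset G$
be the isotropy group of $\rho(p)$, and let $L$ be the leaf through
$x=\pi(p)$. As $\pi$ is proper, $\pi(N)$ is the closure $\bar L$.

\begin{lem}\label{isotropy}
The identity component $T$ of $K$ is a torus. The orbit map $T\to N$ through
$p$ is injective on fundamental groups. The space $\fa_x$ is spanned by
elements of $\Gamma$.
\end{lem}

\begin{proof}
Evaluation at $p$ identifies the Lie algebra of $G$ with the kernel of
$\nu_p\hF\to\nu_x\F$, and $\fa$ with the kernel of $\nu_p\hF\to T_{\rho(p)}W$.
The intersection of these kernels corresponds to the Lie algebra
$\mathfrak t$ of $T$ under the first identification, and to $\fa_x$ under the
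second. We obtain an isomorphism $\varphi:\mathfrak t\to\fa_x$.

The form $\theta|_N$ is closed, and it is $K$-invariant because the fields in
$\fa$ are. Its pull-back to $T$ is therefore a closed invariant form with value
$\varphi$ at the identity. So all invariant $1$-forms on $T$ are closed, and $T$
is abelian. The composition $\pi_1(T)\to\pi_1(N)\to\Gamma$ is the restriction
of $\varphi$ to the lattice $\ker(\exp)\subset\mathfrak t$. Hence it is
injective and its image spans $\fa_x$.
\end{proof}

\begin{lem}\label{closed}
If $\fa_x=\fa$, then $L$ is closed. Whenever $L$ is closed,
$\pi_j(N)\cong\pi_j(L)$ for $j\geq2$, and the map $\pi_1(N)\to\pi_1(L)$ has
kernel isomorphic to $\Z^l$ and image of finite index.
\end{lem}

\begin{proof}
If all $X_M$ vanish at $x$, they vanish along $L$, and so along $\bar L$. Then
$d\pi$ sends $TN$ into $T\F$. Since $N$ is connected,
$\bar L=\pi(N)\subset L$.

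If $L$ is closed, then $\pi:N\to L$ is a surjective submersion whose fibers are
the orbits of the free $K$-action. Thus it is a principal $K$-bundle, and
$\dim K=l$. The claims follow from its homotopy sequence and
Lemma~\ref{isotropy}.
\end{proof}

\section{The degree formula}\label{sec:formula}

In this section we prove Theorem~\ref{formula}. Homology and cohomology have
real coefficients. For a bounded cochain complex $C$ with $H^0(C)\neq0$, we
write $\tp(C)$ for the largest $j$ with $H^j(C)\neq0$. For manifolds, $\tp$ can
equally be read off from homology. No space in the next lemma is required to be
finite-dimensional.

\begin{lem}\label{corner}
Suppose that the second page of a first quadrant spectral sequence is a tensor
product $U\otimes V$ of graded vector spaces whose highest non-zero degrees are
$a$ and $b$. Then the highest non-zero degree of its limit is $a+b$.
\end{lem}

\begin{proof}
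All entries lie in the rectangle $[0,a]\times[0,b]$. The entry at the corner
$(a,b)$ is non-zero, and every differential into or out of it has its other end
outside the rectangle.
\end{proof}

We apply this first to ordinary homology. The local systems which occur are
trivial by the following lemma, proved in Appendix~\ref{app:monodromy}.

\begin{lem}\label{monodromy}
The group $\pi_1(W)$ acts trivially on $H_*(N)$. The group $\pi_1(N)$ is
abelian and acts trivially on $H_*(\tilde N)$.
\end{lem}

The homology spectral sequences of the bundles $\pi$ and $\rho$ thus give
\begin{equation}\label{eq:ordinary}
\tp(M)+\dim G=\tp(\hat M)=\tp(W)+\tp(N).
\end{equation}
Next, let $A\subset\pi_1(N)$ be a subgroup of finite rank $s$. As for any
abelian group, $H_*(A)=\Lambda^*(A\otimes\R)$ \cite[Theorem V.6.4]{Brown}. The
spectral sequence of the covering $\tilde N\to\tilde N/A$
\cite[Section VII.7]{Brown} has second page $H_*(A)\otimes H_*(\tilde N)$.
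Hence $\tp(\tilde N/A)=s+\tp(\tilde N)$, and in particular $s\leq\dim N$.
Therefore $\pi_1(N)$ itself has finite rank $r$, and taking $A=\pi_1(N)$ we get
\begin{equation}\label{eq:cover}
\tp(N)=r+\tp(\tilde N).
\end{equation}
We have $r\geq l$, because the quotient $\Gamma$ of $\pi_1(N)$ spans $\fa$ by
Lemma~\ref{periods}.

We now repeat the count \eqref{eq:ordinary} in basic cohomology. This takes two
facts of a standard kind, which are proved in Appendix~\ref{app:basic}.

\begin{prop}\label{gysin}
Let $\mathcal E$ be a foliation with a holonomy invariant metric on its normal
bundle. Let $X_1,\dots,X_s$ be pointwise linearly independent transverse fields
with $\mathcal L_{X_i}=0$ on $\Omega^*(\mathcal E)$. Let $C$ be the complex of
basic forms annihilated by all $\iota_{X_i}$. Then
$\tp(\mathcal E)=\tp(C)+s\geq s$.
\end{prop}

\begin{prop}\label{frames}
We have $\tp(\hF)=\tp(\F)+\dim G$.
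\end{prop}

By Lemma~\ref{invariant}, Proposition~\ref{gysin} applies to $\hF$ and a basis
of $\fa$, with $C\cong\Omega^*(W)$. Consequently,
\begin{equation}\label{eq:basic}
\tp(\F)+\dim G=\tp(\hF)=\tp(W)+l.
\end{equation}
Subtracting \eqref{eq:basic} from \eqref{eq:ordinary} and using
\eqref{eq:cover}, we arrive at
\[
\tp(M)-\tp(\F)=\tp(N)-l=\tp(\tilde N)+(r-l).
\]
This proves Theorem~\ref{formula}.

\section{Consequences of the formula}\label{sec:contractible}

\subsection{Rationally contractible manifolds:} {\it Proof of
Theorem~\ref{main}.}
By Serre's Hurewicz theorem modulo torsion groups \cite{Serre}, a simply
connected space is rationally contractible if and only if its real homology
vanishes in positive degrees. So $\tp(M)=0$, and Theorem~\ref{formula} yields
\[
\tp(\F)=0,\qquad \tp(\tilde N)=0,\qquad r=l.
\]

We first find a closed leaf. Only countably many proper subspaces of $\fa$ are
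spanned by elements of $\Gamma$, so we can choose $X\in\fa$ outside all of them.
If $X_M$ had no zero, Lemma~\ref{invariant} and Proposition~\ref{gysin} would
give $\tp(\F)\geq1$. Hence $X\in\fa_x$ for some $x\in M$. By
Lemma~\ref{isotropy} and the choice of $X$, we have $\fa_x=\fa$. By
Lemma~\ref{closed}, the leaf through $x$ is closed.

Now let $L$ be any closed leaf; we use the second part of Lemma~\ref{closed}.
Since $\tp(\tilde N)=0$, the groups $\pi_j(L)\cong\pi_j(\tilde N)$ are torsion
for $j\geq2$. Since $r=l$, the group $\pi_1(N)/\Z^l$ is torsion. It has finite
index in $\pi_1(L)$, so $\pi_1(L)$ is torsion too. Thus $L$ is rationally
contractible.

Assume that $\pi_1(L)$ is finitely generated. Then so is its finite index
subgroup $\pi_1(N)/\Z^l$, and hence so are $\pi_1(N)$ and $\Gamma$. Being
torsion-free of rank at most $l$, the group $\Gamma$ is generated by at most $l$
vectors. These span $\fa$, so $\Gamma$ is a lattice. As $\Gamma$ is also dense,
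$\fa=0$. By Lemma~\ref{closed}, every leaf is closed.

In this case $M/\F=W/G$ is an orbifold whose de Rham complex is
$\Omega^*(\F)$, so $H^*(M/\F)=H^*(\F)$ by Satake's de Rham theorem
(\cite{Satake}; see \cite[Section 3]{GT}). This vanishes in positive degrees.
Furthermore, the map $\hat M\to W\to W/G$ is surjective on fundamental groups:
the first arrow is a bundle with connected fibers, and the second is the orbit
map of a compact connected Lie group \cite[Corollary II.6.3]{Bredon}. It
factors through the simply connected manifold $M$. Hence $M/\F$ is simply
connected, and rationally contractible by Serre's theorem. \qed

\subsection{Compact quotients:} {\it Proof of Corollary~\ref{cobounded}.}
The space of leaf closures is $W/G$, so $W$ is compact. Every loop in $W$ is
homotopic to one of the form $w\,g(s)$ for a loop $g$ in $G$ (see
Appendix~\ref{app:monodromy}). The diffeomorphisms $g(s)$ carry an orientation
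of $T_wW$ around this loop back to itself, so $W$ is orientable. Therefore
$\tp(W)=\dim W=k+\dim G-l$. Now \eqref{eq:basic} gives $\tp(\F)=k$, and
Theorem~\ref{formula} gives $k\leq\tp(M)$. \qed

\appendix

\section{Monodromy of the leaf closures}\label{app:monodromy}

The second half of the following proof shows that $\pi_1(N)$ coincides with the
subgroup introduced by Gottlieb \cite{Gottlieb}.

\begin{proof}[Proof of Lemma~\ref{monodromy}]
Fix $p\in N$, put $w=\rho(p)$, and let $*$ be the base point of $S^1$. Since
$M$ is simply connected and $N$ is connected, both maps
$\pi_1(G)\to\pi_1(\hat M)\to\pi_1(W)$ are onto. So every element of $\pi_1(W)$
is represented by $w\,g(s)$ for some $g:S^1\to G$ with $g(*)=e$. The map
\[
\Phi:N\times S^1\to\hat M,\qquad \Phi(q,s)=q\,g(s),
\]
transports the fiber along this loop, and it begins and ends with the identity
of $N$. This proves the first claim.

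Let $\gamma$ be a loop in $N$ based at $p$. Choose $g$ and a based homotopy
$\gamma_u$ in $\hat M$ from $\gamma_0(s)=p\,g(s)$ to $\gamma_1=\gamma$, and
define $\Phi$ as before. The homotopy $(q,s,u)\mapsto\rho(\gamma_u(s))$ has a
partial lift, given by $\Phi$ for $u=0$, by $q$ for $s=*$, and by $\gamma_u(s)$
for $q=p$. It extends to a lift by the homotopy lifting property for the pair
$(N\times S^1,N\vee S^1)$. At $u=1$ we obtain a map
\[
\Psi:N\times S^1\to N,\qquad \Psi(q,*)=q,\qquad \Psi(p,s)=\gamma(s).
\]
The induced homomorphism $\pi_1(N)\times\Z\to\pi_1(N)$ shows that $[\gamma]$ is
central. Moreover, $\Psi$ lifts to a homotopy from the identity of $\tilde N$
to the deck transformation given by $\gamma$.
\end{proof}

\section{Basic cohomology and top degree}\label{app:basic}

\begin{proof}[Proof of Proposition~\ref{gysin}]
Let $C_j$ consist of the basic forms annihilated by
$\iota_{X_1},\dots,\iota_{X_j}$. These contractions anticommute with $d$, so
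$C_j$ is a bounded complex, and it contains the constants. The transverse
metric provides basic $1$-forms $\theta_j$ with $\theta_j(X_i)=\delta_{ij}$.
The sequence
\[
0\longrightarrow C_j^{*}\longrightarrow C_{j-1}^{*}
\xrightarrow{\ \iota_{X_j}\ }C_j^{*-1}\longrightarrow0
\]
is exact, since $\theta_j\wedge\alpha\in C_{j-1}$ is a preimage of
$\alpha\in C_j$. Its long exact sequence, the Gysin sequence, gives
$H^i(C_{j-1})\cong H^{i-1}(C_j)$ for all $i>\tp(C_j)$. Hence
$\tp(C_{j-1})=\tp(C_j)+1$. As $C_0=\Omega^*(\mathcal E)$ and $C_s=C$, the claim
follows.
\end{proof}

The last proof uses the basic Leray spectral sequence of the frame bundle
(cf.~\cite{ESH}, \cite[Section 4]{RSW}). We compute its second page to make
clear that compactness of $M$ plays no role.

\begin{proof}[Proof of Proposition~\ref{frames}]
Let $S$ be a complete transversal of $\F$, and let $\pi:\hat S\to S$ be its
oriented orthonormal frame bundle. The holonomy pseudogroup $\mathcal H$ acts on
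$S$ by local isometries, and on $\hat S$ by principal bundle maps preserving the
Levi-Civita connection form $\omega$. The complexes $\Omega^*(\F)$ and
$\Omega^*(\hF)$ are the $\mathcal H$-invariant forms on $S$ and $\hat S$.

The connection splits forms on $\hat S$ into types $(i,j)$, of horizontal
degree $i$ and vertical degree $j$. Filter $\Omega^*(\hF)$ by the subcomplexes
of forms of horizontal degree at least $i$. A form of type $(i,j)$ is a smooth
family of $j$-forms on the fibers $\hat S_y\cong G$ with values in
$\Lambda^iT_y^*S$. Up to sign, the differential $d_0$ of the spectral sequence
is the exterior derivative along the fibers.

For a bi-invariant metric on $G$, the harmonic forms are the bi-invariant ones;
denote their space by $I^*\cong H^*(G)$. By the Hodge theorem, the harmonic
projection $P$ satisfies $Pd=dP=0$ and $\mathrm{id}-P=dQ+Qd$, where $Q$ is the
codifferential composed with Green's operator. Both $P$ and $Q$ are continuous
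in the $C^\infty$-topology and commute with translations. Applied fiberwise,
they therefore act on smooth forms on $\hat S$ and commute with $\mathcal H$.
It follows that
\[
E_1^{i,j}=\Omega^i(\F)\otimes I^j .
\]
Here $\beta\otimes\eta$ is represented by $\pi^*\beta\wedge\eta(\omega)$, with
$\eta$ viewed as an alternating form on the Lie algebra of $G$. Since $\eta$ is
closed and the curvature $d\omega+\frac12[\omega,\omega]$ is horizontal, the
form $d(\eta(\omega))$ has type $(2,j-1)$. Thus $d_1=d\otimes\mathrm{id}$ and
$E_2=H^*(\F)\otimes H^*(G)$. As $\tp(G)=\dim G$, Lemma~\ref{corner} finishes
the proof.
\end{proof}

\begin{thebibliography}{FGLT}

\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Impossibilit\'e de fibrer un
espace euclidien par des fibres compactes}, C. R. Acad. Sci. Paris \textbf{230}
(1950), 2258--2260.

\bibitem[Bre]{Bredon} G.~E.~Bredon, \emph{Introduction to compact
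transformation groups}, Academic Press, New York, 1972.

\bibitem[Bro]{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts
in Mathematics 87, Springer, New York, 1982.

\bibitem[ESH]{ESH} A.~El Kacimi-Alaoui, V.~Sergiescu and G.~Hector, \emph{La
cohomologie basique d'un feuilletage riemannien est de dimension finie}, Math.
Z. \textbf{188} (1985), 593--599.

\bibitem[FGLT]{FGLT} L.~Florit, O.~Goertsches, A.~Lytchak and D.~T\"oben,
\emph{Riemannian foliations on contractible manifolds}, M\"unster J. Math.
\textbf{8} (2015), no.~1; arXiv:1309.1989.

\bibitem[Gh]{Ghys} E.~Ghys, \emph{Feuilletages riemanniens sur les vari\'et\'es
simplement connexes}, Ann. Inst. Fourier \textbf{34} (1984), no.~4, 203--223.

\bibitem[GT]{GT} O.~Goertsches and D.~T\"oben, \emph{Equivariant basic
cohomology of Riemannian foliations}, J. Reine Angew. Math. \textbf{745}
(2018), 1--40; arXiv:1004.1043.

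\bibitem[Go]{Gottlieb} D.~H.~Gottlieb, \emph{A certain subgroup of the
fundamental group}, Amer. J. Math. \textbf{87} (1965), 840--856.

\bibitem[Mo]{Molino} P.~Molino, \emph{Riemannian foliations}, Progress in
Mathematics 73, Birkh\"auser, Boston, 1988.

\bibitem[RSW]{RSW} J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak,
\emph{Cohomological tautness for Riemannian foliations}, arXiv:0805.4714.

\bibitem[Sa]{Satake} I.~Satake, \emph{On a generalization of the notion of
manifold}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 359--363.

\bibitem[Se]{Serre} J.-P.~Serre, \emph{Groupes d'homotopie et classes de
groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\end{thebibliography}

\end{document}
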